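\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{exmp}[remark]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Fs}[1]{\textup{(F$_{#1}$)}}
\newcommand{\Fr}{\textup{(F$_{\mathrm{rat}}$)}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\nor}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title[Baxter's inequality for different differencing orders]{Baxter's inequality for multivariate long-memory processes with different fractional differencing orders}
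\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{Primary 60G25; secondary 62M20, 62M10, 47B35.}
\keywords{Baxter's inequality, predictor coefficients, long memory, vector ARFIMA processes, partial autocorrelation functions, block Toeplitz determinants.}

\begin{abstract}
We consider a multivariate stationary process whose components are fractionally integrated with orders $d_1,\dots,d_q$. For positive orders, we determine how regular the short-memory part must be for Baxter's inequality to hold. If the orders coincide, summability of its autocovariances is enough. If they differ, the inequality holds when the tail sums of these autocovariances are $O(n^{-\min d_k})$, and it fails generically for every smaller exponent. For FARIMA processes with arbitrary orders in $(-1/2,1/2)$, we characterize the validity of the inequality and find the asymptotics of the partial autocorrelation function (PACF) and the prediction error covariances. This answers a question of Inoue, Kasahara and Pourahmadi. The PACF is of order $1/n$, but in general it rotates periodically or quasi-periodically in $\log n$.
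\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Let $\phi_{n,j}$ and $\phi_j$ be the coefficients of the best linear one-step predictors of a stationary process, based on the last $n$ observations and on the infinite past. Baxter's inequality states that, for some constant $K$,
\begin{equation}\label{eq:Baxter}
\sum_{j=1}^n\nor{\phi_{n,j}-\phi_j}\le K\sum_{j=n+1}^\infty\nor{\phi_j},\qquad n\in\N.
\end{equation}
It goes back to \cite{Bax} for univariate processes with positive spectral density and summable autocovariances, and to \cite{HD,CP} for their multivariate counterparts. Since it controls the bias of a finite-order autoregression, it is a basic tool in autoregressive spectral estimation \cite{Ber} and in the sieve bootstrap \cite{Bu}.

Under long memory, \eqref{eq:Baxter} was obtained by Inoue and Kasahara \cite{IK} for univariate processes with regularly varying autoregressive (AR) and moving average (MA) coefficients. Inoue, Kasahara and Pourahmadi \cite{IKP} proved it for multivariate FARIMA processes with a rational short-memory part and one order $d\in(0,1/2)$ shared by all components. They also found the asymptotics of the partial autocorrelation function (PACF) and of the prediction error covariances. Later work treats general block Toeplitz systems for the same class \cite{IY}, multistep predictors \cite{Y}, and fractional Gaussian noise \cite{CK,Cai}. All these results involve a single memory parameter. The case of different orders, where the fractional filter does not commute with the short-memory filter, was posed as an open question in \cite[Section 1]{IKP}.

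In this paper we answer that question, and we replace rationality in Baxter's inequality by a sharp summability condition. We start from the representation theorems of \cite{IKP} and add three ingredients:
\begin{itemize}
\item[(i)] An $\ell_1$ bound for the finite prediction operators which is uniform in the observation window (see Section \ref{sec:3}).
\item[(ii)] A factorization of the time-reversed spectral density in which the noncommutativity is absorbed by a factor $(1-z)^{iH}$, with $H$ Hermitian (see Section \ref{sec:4}).
\item[(iii)] Resolvent estimates and a scaling limit, which take the place of termwise comparison with a univariate process (see Sections \ref{sec:5} and \ref{sec:6}).
\end{itemize}

Let $D=\diag(d_1,\dots,d_q)$ with $\abs{d_k}<1/2$, and put $d=\min_kd_k$. We study the $q$-variate process defined by $(1-L)^DX_k=g(L)\xi_k$, where $L$ is the lag operator and $\{\xi_k\}$ is a standard white noise. Its spectral density is
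\begin{equation}\label{eq:w}
w(z)=(1-z)^{-D}G(z)(1-\bar z)^{-D},\qquad \abs z=1,
\end{equation}
where $G=gg^*$ is assumed positive definite. We write $\Sigma=G(1)$. For $s\ge0$, let $\W^s$ be the class of functions with summable Fourier coefficients whose tail sums beyond $\pm n$ are $O(n^{-s})$. When $g$ is rational, with no poles and with $\det g\ne0$ on the closed unit disk, we call $\{X_k\}$ a \textit{FARIMA process}. Our results can be summarized as follows.
\begin{enumerate}
\item[(1)] Let $d>0$. Then \eqref{eq:Baxter} holds for every positive definite $G\in\W^s$ if and only if $d_1=\dots=d_q$ or $s\ge d$ (see Corollary \ref{cor:common} and Theorems \ref{thm:pos} and \ref{thm:neg}).
\item[(2)] For a FARIMA process, \eqref{eq:Baxter} fails if and only if $d=0$ and $\Sigma_{kl}\ne0$ for some $k,l$ with $d_k>0=d_l$ (see Theorem \ref{thm:class}).
\item[(3)] For every FARIMA process, we obtain the asymptotics of the PACF $\alpha_n$ and of the forward and backward prediction error covariances $v_n$ and $\tilde v_n$ (see Theorems \ref{thm:pacf} and \ref{thm:v}).
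\end{enumerate}

First, for a common order, (1) requires only the hypothesis of the short-memory theorem, namely $G\in\W^0$. It thus contains both the classical inequality and \cite[Theorem 6.9]{IKP}, and the constant is moreover independent of the prediction horizon. For different orders, (1) identifies the critical exponent and includes the endpoint.

Next, (2) shows that the inequality can fail in very simple models. One example is a white noise paired with a FARIMA$(0,d_2,0)$ process, $d_2>0$, when the two innovations are correlated. In this case the left-hand side of \eqref{eq:Baxter} does not even tend to zero. For $d<0$ the right-hand side is infinite, and we find the rate at which the left-hand side diverges.

Finally, the results in (3) have the form
\begin{align}
\alpha_n&=\frac1n\,\Delta\,n^{\Delta^*-\Delta}\,U+O(n^{-2}\log n),\label{eq:alpha}\\
v_n&=v_\infty+\frac1n\,v_\infty^{1/2}\Delta\Delta^*v_\infty^{1/2}+O(n^{-2}\log n).\label{eq:v}
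\end{align}
Here $U$ is unitary, $\Delta$ is similar to $D$, and the eigenvalues of $\Delta-\Delta^*$ are explicit. For a common order, $\Delta=dI$, and we recover the leading terms in \cite{IKP}; see \cite{I} for the univariate theory. In general, $n\alpha_n$ converges if and only if $D\Sigma=\Sigma D$. Oscillations of this kind are known for scalar spectral densities with a jump \cite{DIK}, whereas here $G$ is analytic. We also obtain a Fisher--Hartwig formula for the block Toeplitz determinants of \eqref{eq:w}; block symbols with jumps were treated in \cite{BEV}.

Two finer points are not settled here. We do not determine whether the logarithm in the remainders is necessary; for a common order it is not \cite{IKP}. Also, we find $\Delta$ in closed form, up to unitary equivalence, for $q=2$ but not for general $q$.

The paper is organized as follows. Section \ref{sec:2} fixes the notation and recalls the representation theorems. Section \ref{sec:3} treats a common order. In Section \ref{sec:4}, we construct the backward spectral factor and estimate the phase function. Section \ref{sec:5} completes the proof of (1), and Section \ref{sec:6} proves (2) and (3).

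\section{Preliminaries}\label{sec:2}

We write $\abs u$ for the Euclidean norm, $\nor a$ for the spectral norm, and $e_1,\dots,e_q$ for the standard basis of $\C^q$. The norm of $\ell_p$ is $\nor\cdot_p$; for sequences of matrices it is formed with the Hilbert--Schmidt norm. Matrix powers are defined by $x^a=\exp(a\log x)$ with the principal logarithm. The letters $C$ and $c$ denote positive constants that do not depend on $n$.

Let $\T$ be the unit circle and let $\hat f(j)$ be the Fourier coefficients of a function $f$ on $\T$. The Wiener algebra $\W=\W^0$ consists of the functions with $\nor f_\W:=\sum_j\nor{\hat f(j)}<\infty$, and $\W_+$ of those with $\hat f(j)=0$ for $j<0$. With $\tau_f(x):=\sum_{\abs j\ge x}\nor{\hat f(j)}$, the class $\W^s$ is the algebra of $f\in\W$ such that $\tau_f(x)=O(x^{-s})$. We consider the following conditions:
\begin{align}
&\text{$w$ has the form \eqref{eq:w}, where $G\in\W^s$ is positive definite on $\T$;}\tag{F$_s$}\\
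&\text{$w$ is the spectral density of a FARIMA process.}\tag{F$_{\mathrm{rat}}$}
\end{align}
The second implies the first for every $s$.

If $R\in\W$ is positive definite on $\T$, then $R^{-1}\in\W$, and $R=ff^*$ with $f^{\pm1}\in\W_+$ (see \cite{GK,CG}). From $f=R(f^{-1})^*$ and $f^{-1}=f^*R^{-1}$, we have
\begin{equation}\label{eq:fact}
\hat f(n)=\sum_{l\ge0}\hat R(n+l)\widehat{f^{-1}}(l)^*,\qquad
\widehat{f^{-1}}(n)=\sum_{l\ge0}\hat f(l)^*\widehat{R^{-1}}(n+l).
\end{equation}

\begin{lemma}\label{lem:inv}
We assume \Fs{s}. Then $G=gg^*$ with $g^{\pm1}\in\W_+\cap\W^s$, and $G^{-1}\in\W^s$.
\end{lemma}

\begin{proof}
Take a trigonometric polynomial $p$ such that $f:=I-Gp$ satisfies $\nor f_\W<1$. Then $G^{-1}=p\sum_{m\ge0}f^m$, and
\[
\tau_{f^m}(x)\le m\nor f_\W^{m-1}\tau_f(x/m)\le Cm^{1+s}\nor f_\W^{m-1}x^{-s}.
\]
Hence $G^{-1}\in\W^s$, and \eqref{eq:fact} gives the rest.
\end{proof}

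From now on, $\{X_k\}$ is a centered $q$-variate stationary process with $\E[X_mX_n^*]=\hat w(m-n)$, where $w$ satisfies \Fs{0}. Let $M$ be the Hilbert space spanned by its entries. For $J\subset\Z$, let $M_J$ be the closed span of the entries of $X_k$, $k\in J$. Let $P_J$ be the orthogonal projection onto $M_J$, and $P_J^\perp=I-P_J$. We identify $\sum_j\hat x(j)X_{-j}$ with the function $x$ on $\T$, so that its covariance with $X_{-l}$ is $\widehat{xw}(l)$. A tilde indicates the corresponding object for the time-reversed process $\{X_{-k}\}$, whose spectral density is $w(\bar z)$.

We write $P_{[-n,-1]}X_0=\sum_{j=1}^n\phi_{n,j}X_{-j}$ and $\Phi_n(z)=I-\sum_{j=1}^n\phi_{n,j}z^j$. The covariance matrix of $P^\perp_{[-n,-1]}X_0$ is $v_n$, and $v_\infty=\lim_nv_n$. As in \cite{IKP}, the PACF is
\[
\alpha_{n+1}=v_n^{-1/2}\,\E[(P^\perp_{[-n,-1]}X_0)X_{-n-1}^*]\,\tilde v_n^{-1/2},\qquad n\ge0.
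\]
The multivariate Durbin--Levinson algorithm \cite[Section 11.4]{BD} gives
\begin{align}
\Phi_n(1)&=\Phi_{n-1}(1)-v_{n-1}^{1/2}\alpha_n\tilde v_{n-1}^{-1/2}\tilde\Phi_{n-1}(1),\label{eq:DL1}\\
v_{n-1}-v_n&=v_{n-1}^{1/2}\alpha_n\alpha_n^*v_{n-1}^{1/2}.\label{eq:DL2}
\end{align}
The same identities hold for the time-reversed process, with $\tilde\alpha_n=\alpha_n^*$.

Let $w(z)=h(z)h(z)^*$ and $w(\bar z)=\tilde h(z)\tilde h(z)^*$ be the outer factorizations, and define the MA and AR coefficients by
\[
h(z)=\sum_{j\ge0}c_jz^j,\qquad -h(z)^{-1}=\sum_{j\ge0}a_jz^j,
\]
and similarly $\tilde c_j$ and $\tilde a_j$. We normalize the factors by $c_0=v_\infty^{1/2}$ and $\tilde c_0=\tilde v_\infty^{1/2}$. Thus $h=(1-z)^{-D}g$, after multiplying $g$ by a unitary matrix. The infinite predictor coefficients are $\phi_j=c_0a_j$, and we put $\Phi(z)=I-\sum_{j\ge1}\phi_jz^j=c_0h(z)^{-1}$. The forward and backward innovations $\xi_k$ and $\tilde\xi_k$ correspond to $\bar z^kh(z)^{-1}$ and $z^k\tilde h(\bar z)^{-1}$. They satisfy $X_k=\sum_jc_j\xi_{k-j}$ and $X_{-k}=\sum_j\tilde c_j\tilde\xi_{k-j}$.

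The \textit{phase function} is the unitary matrix function $\psi(z)=h(z)^{-1}\tilde h(\bar z)$. We put $\beta_j=-\hat\psi(j)$, and define the Hankel operator $\Lambda_n$ on $\ell_2$ and its adjoint by
\[
(x\Lambda_n)_j=\sum_{l\ge0}x_l\beta_{n+1+j+l},\qquad
(x\Lambda_n^*)_j=\sum_{l\ge0}x_l\beta_{n+1+j+l}^*,\qquad j\ge0.
\]
The next proposition is the form in which we use the representation theorems of \cite{IKP}.

\begin{proposition}\label{prop:rep}
We assume \Fs{0}. Then $\varkappa:=\sup_{n\ge0}\nor{\Lambda_n}<1$. Let $(B_n,B_n')$ be the unique solution in $\ell_2$ of
\begin{equation}\label{eq:B}
B_n=B_n'\Lambda_n^*,\qquad B_n'=\{\beta_{n+1+j}\}_{j\ge0}+B_n\Lambda_n.
\end{equation}
Then, for $1\le j\le n$,
\begin{gather}
\phi_{n,j}-\phi_j=c_0\sum_{l\ge0}\bigl(B_{n,l}\,a_{j+l}+B'_{n,l}\,\tilde a_{n+1-j+l}\bigr),\label{eq:rep1}\\
v_n=c_0(I+B_{n,0})c_0,\qquad \alpha_{n+1}=v_n^{-1/2}c_0B'_{n,0}\tilde c_0\tilde v_n^{-1/2}.\label{eq:rep2}
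\end{gather}
For the time-reversed process, $\beta_j$ is replaced by $\beta_j^*$.
\end{proposition}

\begin{proof}
The density $w$ lies between two positive multiples of $\diag(\abs{1-z}^{-2d_k})$. By the Helson--Szeg\H o theorem \cite{HS}, the projection onto $M_{(-\infty,-1]}$ along $M_{[0,\infty)}$ is therefore bounded. Passing to its adjoint, we see that $M_{(-\infty,-1]}^\perp$ and $M_{[0,\infty)}^\perp$ make a positive angle. Since $\E[\xi_l\tilde\xi_j^*]=-\beta_{l+j}$, the operator $-\Lambda_n$ represents the orthogonal projection from $M_{(-\infty,-1]}^\perp$ to $M_{[-n,\infty)}^\perp\subset M_{[0,\infty)}^\perp$. Hence $\varkappa<1$.

As $w^{-1}$ is integrable, \cite[Propositions 4.3 and 5.1]{IKP} apply. The series there is the Neumann series for \eqref{eq:B}, and they state that
\[
P^\perp_{[-n,-1]}X_0=c_0\Bigl(\xi_0+\sum_{l\ge0}B_{n,l}\xi_l+\sum_{l\ge0}B'_{n,l}\tilde\xi_{n+1+l}\Bigr).
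\]
Taking covariances with $X_0$ and $X_{-n-1}$ gives \eqref{eq:rep2}. Formula \eqref{eq:rep1} is \cite[Theorem 5.4]{IKP}. The phase function of the time-reversed process is $\psi(\bar z)^*$, which gives the last assertion.
\end{proof}

\section{A projection theorem}\label{sec:3}

In this section, we treat a common order. For a finite interval $J\subset\Z$ and a row vector $x\in\W$, let $\Pi_Jx$ be the unique trigonometric polynomial with frequencies in $J$ such that the Fourier coefficients of $(x-\Pi_Jx)w$ vanish on $J$. Thus $\Pi_J$ represents $P_{-J}$. The second step of the proof below is a compactness argument of the kind used for finite sections of Toeplitz operators (cf.\ \cite{BS}).

\begin{theorem}\label{thm:proj}
We assume \Fs{0} with $D=dI$ and $0\le d<1/2$. Then $\nor{\Pi_Jx}_\W\le C\nor x_\W$, where $C$ does not depend on $J$ or $x$.
\end{theorem}

\begin{proof}
Let $\Pi_J^0$ be the same operator for the weight $w_0=\abs{1-z}^{-2d}$. The finite predictor coefficients $\varphi_{n,j}$ of $w_0$ are nonnegative, and $\varphi_{n,n}=d/(n-d)$ (see \cite{Ho}). By \eqref{eq:DL1},
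\[
1-\sum_{j=1}^n\varphi_{n,j}=\prod_{m=1}^n(1-\varphi_{m,m})>0.
\]
For $l\notin J$, let $J'$ be the smallest interval that contains $J$ and is adjacent to $l$. Then $\Pi^0_{J'}z^l$ is a combination of the $z^j$, $j\in J'$, with nonnegative coefficients of sum at most $1$. Since $\Pi_J^0=\Pi_J^0\Pi_{J'}^0$, induction on the distance from $l$ to $J$ gives $\nor{\Pi_J^0z^l}_\W\le1$. Hence $\Pi_J^0$ is a contraction of $\W$.

We claim that there is a constant $C$, independent of $J$, such that
\begin{equation}\label{eq:claim}
\nor p_\W\le C\nor{\Pi_J^0(pG)}_\W
\end{equation}
for all row polynomials $p$ with frequencies in $J$. Since $w=w_0G$, we have
\begin{equation}\label{eq:small}
\abs{\widehat{pw}(j)}\le\nor{w_0}_{L_1}\nor{\Pi_J^0(pG)}_\W,\qquad j\in J.
\end{equation}
In particular, $\Pi_J^0(pG)=0$ implies $\int pwp^*=0$, and so $p=0$. This proves \eqref{eq:claim} for intervals of bounded length. If the claim is false, there are therefore $p_m$ with frequencies in $J_m=[1,n_m]$ such that
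\[
n_m\to\infty,\qquad\nor{p_m}_\W=1,\qquad\nor{\Pi_{J_m}^0(p_mG)}_\W\to0.
\]
Any coefficientwise limit point $p$ of $\{p_m\}$ belongs to $\W$ and has frequencies in $[1,\infty)$. As $\hat w$ vanishes at infinity, \eqref{eq:small} gives $\widehat{pw}(j)=0$ for $j\ge1$. So $\int pwp^*=0$ and $p=0$. Thus $\hat p_m(j)\to0$ for each fixed $j$, and in the same way $\hat p_m(n_m-j)\to0$.

Let $r_m$ be the part of $p_mG$ with frequencies outside $J_m$. Then
\[
\nor{r_m}_\W\le\sum_{j\in J_m}\abs{\hat p_m(j)}\,\tau_G\bigl(\min(j,n_m+1-j)\bigr)\to0.
\]
Since $\Pi^0_{J_m}$ fixes $p_mG-r_m$, we obtain $\nor{p_mG}_\W\le\nor{\Pi^0_{J_m}(p_mG)}_\W+2\nor{r_m}_\W\to0$. This contradicts $G^{-1}\in\W$, and \eqref{eq:claim} follows.

Finally, $\Pi_J^0((\Pi_Jx)G)=\Pi_J^0(xG)$ by the definitions. Applying \eqref{eq:claim} to $p=\Pi_Jx$ gives $\nor{\Pi_Jx}_\W\le C\nor G_\W\nor x_\W$.
\end{proof}

Here is Baxter's inequality for a common order.

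\begin{corollary}\label{cor:common}
We assume \Fs{0} with $D=dI$ and $0\le d<1/2$. Then there is a constant $K$ with the following property. If $Y\in M^q$ and $P_{(-\infty,-1]}Y=\sum_{j\ge1}y_jX_{-j}$ with $\{y_j\}\in\ell_1$, then the coefficients of $P_{[-n,-1]}Y=\sum_{j=1}^ny_{n,j}X_{-j}$ satisfy
\[
\sum_{j=1}^n\nor{y_{n,j}-y_j}\le K\sum_{j>n}\nor{y_j},\qquad n\in\N.
\]
This applies to $Y=X_m$ for every $m\ge0$. In particular, \eqref{eq:Baxter} holds.
\end{corollary}

\begin{proof}
We have $\sum_{j\le n}(y_{n,j}-y_j)z^j=\Pi_{[1,n]}\sum_{j>n}y_jz^j$, so we may apply Theorem \ref{thm:proj} to each row. The infinite predictor of $X_m$ corresponds to $\bar z^m\{I-\sum_{j\le m}c_jz^jh(z)^{-1}\}$. This function is in $\W$ because $h^{-1}=(1-z)^dg^{-1}\in\W$.
\end{proof}

\section{Fourier coefficients of the phase function}\label{sec:4}

For $\re(\mu+\nu)>-1$, put $\chi_{\mu,\nu}(z)=(1-z)^\mu(1-\bar z)^\nu$. By \cite[Chapter 6]{BS},
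\[
\hat\chi_{\mu,\nu}(n)=\frac{(-1)^n\Gamma(1+\mu+\nu)}{\Gamma(1+\mu-n)\Gamma(1+\nu+n)}.
\]
Hence $\hat\chi_{\mu,\nu}(-n)=\hat\chi_{\nu,\mu}(n)$ and, as $n\to\infty$,
\begin{equation}\label{eq:chi}
\hat\chi_{\mu,\nu}(n)=-\frac{\sin\pi\mu}{\pi}\,\Gamma(1+\mu+\nu)\,n^{-1-\mu-\nu}+O(n^{-2-\re(\mu+\nu)}).
\end{equation}

When we write $w(\bar z)$ in the form \eqref{eq:w}, the middle factor acquires a jump at $z=1$. Its one-sided limits are the positive definite matrices
\[
\Sigma_\pm:=e^{\mp i\pi D}\,\Sigma\,e^{\pm i\pi D}.
\]
We remove the jump by a matrix power of $1-z$, as is customary for piecewise continuous symbols (cf.\ \cite{CG,BEV}). Choose an invertible $A$ and a Hermitian $H$ such that
\begin{equation}\label{eq:AH}
\Sigma_\pm=Ae^{\pm\pi H}A^*.
\end{equation}
For example, we may take $e^{2\pi H}=\Sigma_-^{-1/2}\Sigma_+\Sigma_-^{-1/2}$ and $A=\Sigma_-^{1/2}e^{\pi H/2}$. The eigenvalues $\eta_1,\dots,\eta_q$ of $H$ are determined as follows:
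\begin{equation}\label{eq:eta}
e^{2\pi\eta_1},\dots,e^{2\pi\eta_q}\ \text{ are the eigenvalues of }\ \Sigma^{-1}e^{-2\pi iD}\Sigma\,e^{2\pi iD}.
\end{equation}
Since $\abs{d_k-d_l}<1$, we have $H=0$ if and only if $D\Sigma=\Sigma D$. We write $E_\eta$ for the spectral projections of $H$.

\begin{proposition}\label{prop:back}
We assume \Fs{s} for some $s>0$. Then, for a suitable choice of $A$ and $H$ in \eqref{eq:AH},
\begin{equation}\label{eq:back}
\tilde h(z)=(1-z)^{-D}A(1-z)^{iH}\tilde g(z),\qquad\tilde g^{\pm1}\in\W_+,\quad\tilde g(1)=I.
\end{equation}
Under \Fr, the $n$-th Fourier coefficients of $\tilde g$ and $\tilde g^{-1}$ are $O(n^{-2})$.
\end{proposition}

\begin{proof}
For $z=e^{i\theta}$ with $0<\theta<2\pi$, put
\[
N(z)=(1-z)^{-iH}A^{-1}(1-z)^D(1-\bar z)^{-D}
=\abs{1-z}^{-iH}e^{(\theta-\pi)H/2}A^{-1}e^{i(\theta-\pi)D},
\]
and $R(z)=N(z)G(\bar z)N(z)^*$. Both $N$ and $N^{-1}$ are bounded, so $R$ is uniformly positive definite. We show that $R\in\W$.

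Suppose first that $G$ is smooth. Then $R=\abs{1-z}^{-iH}R_0(\theta)\abs{1-z}^{iH}$ with $R_0$ smooth on $[0,2\pi]$, and \eqref{eq:AH} says that $R_0(0)=R_0(2\pi)=I$. Therefore $R^{\pm1}-I=O(\abs{1-z})$, and the third derivatives of $R^{\pm1}$ are $O(\abs{1-z}^{-2})$. It follows that their third differences with step $\pi/n$ have $L_1$ norm $O(n^{-2})$. Taking this difference multiplies the $n$-th Fourier coefficient by $-8$. So the Fourier coefficients of $R^{\pm1}$ are $O(n^{-2})$.

For general $G$, we write
\[
R=N\Sigma N^*+\sum_j(\bar z^j-1)N\hat G(j)N^*.
\]
The first term is covered by the smooth case. The entries of $N\hat G(j)N^*$ are combinations, with coefficients $O(\nor{\hat G(j)})$, of finitely many fixed functions $\chi_{\mu,\nu}$ with $\re(\mu+\nu)=0$. By \eqref{eq:chi}, the Fourier coefficients of these functions are $O(\abs n^{-1})$ and have first differences $O(n^{-2})$. Hence $\nor{(\bar z^j-1)\chi_{\mu,\nu}}_\W\le C\log(2+\abs j)$. Since $s>0$, the series converges in $\W$. Thus $R\in\W$ and $R(1)=I$.

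Factorize $R=\tilde g\tilde g^*$ with $\tilde g^{\pm1}\in\W_+$ and $\tilde g(1)=I$. The right-hand side of \eqref{eq:back} is then an outer factor of $w(\bar z)$. For a unitary $T$, replacing $(A,H,\tilde g)$ by $(AT,T^*HT,T^*\tilde gT)$ multiplies this factor by $T$ on the right. So we can arrange $\tilde c_0=\tilde v_\infty^{1/2}$. The last assertion follows from the smooth case and \eqref{eq:fact}.
\end{proof}

By \eqref{eq:back}, the phase function is
\begin{equation}\label{eq:psi}
\psi(z)=g(z)^{-1}\psi_0(z)\tilde g(\bar z),\qquad
\psi_0(z):=(1-z)^D(1-\bar z)^{-D}A(1-\bar z)^{iH}.
\end{equation}
The entries of $\psi_0$ are combinations of the functions $\chi_{d_k,-d_k+i\eta_l}$. Therefore
\begin{equation}\label{eq:psi0}
-\hat\psi_0(n)=\pi^{-1}\sin(\pi D)A\,\Gamma(1+iH)\,n^{-1-iH}+O(n^{-2}),\qquad n\to\infty.
\end{equation}

We put $S_n=\sum_{j=0}^na_j$ and $\tilde S_n=\sum_{j=0}^n\tilde a_j$. Below, $\Gamma(\cdot)^{-1}$ stands for the entire function $1/\Gamma$.

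\begin{proposition}\label{prop:asym}
We assume \Fr. Put $\beta_\infty=\pi^{-1}g(1)^{-1}\sin(\pi D)A\,\Gamma(1+iH)$. Then
\begin{equation}\label{eq:beta}
\beta_n=\beta_\infty n^{-1-iH}+O(n^{-2}\log n).
\end{equation}
Moreover, if $Du=\lambda u$, then
\begin{align}
a_nu&=-n^{-1-\lambda}\{\Gamma(-\lambda)^{-1}g(1)^{-1}u+O(n^{-1/2})\},\label{eq:a}\\
\tilde a_nu&=-n^{-1-\lambda+iH}\{\Gamma(-\lambda+iH)^{-1}A^{-1}u+O(n^{-1/2})\},\label{eq:at}\\
S_nu&=-n^{-\lambda}\{\Gamma(1-\lambda)^{-1}g(1)^{-1}u+O(n^{-1/2})\},\label{eq:S}\\
\tilde S_nu&=-n^{-\lambda+iH}\{\Gamma(1-\lambda+iH)^{-1}A^{-1}u+O(n^{-1/2})\},\label{eq:St}\\
u^*\tilde c_n&=\{u^*A\,\Gamma(\lambda-iH)^{-1}+O(n^{-1/2})\}n^{\lambda-1-iH}.\label{eq:ct}
\end{align}
\end{proposition}

\begin{proof}
Let $\rho_n$ be the $n$-th Fourier coefficient of $-g^{-1}\psi_0$. The coefficients of $g^{-1}$ decay exponentially, so \eqref{eq:psi0} gives $\rho_n=\beta_\infty n^{-1-iH}+O(n^{-2})$. In particular, $\nor{\rho_{n+l}-\rho_n}\le Cn^{-2}\min(l+1,n)$ for $l\ge0$. Now $\beta_n=\sum_{l\ge0}\rho_{n+l}\hat{\tilde g}(l)$, where $\hat{\tilde g}(l)=O(l^{-2})$ and $\tilde g(1)=I$. This yields \eqref{eq:beta}.

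Next, let $f\in\W_+$ satisfy $\hat f(j)=O(j^{-2})$, and let $\re\mu<1/2$. The Taylor coefficients of $(1-z)^\mu$ are $n^{-1-\mu}\{\Gamma(-\mu)^{-1}+O(n^{-1})\}$. Splitting the convolution at $n/2$, we find that the $n$-th Taylor coefficient of $f(z)(1-z)^\mu$ is
\[
n^{-1-\mu}f(1)\Gamma(-\mu)^{-1}+O(n^{-2-\re\mu}\log n+n^{-2}).
\]
The error is $O(n^{-3/2-\re\mu})$. We apply this, on each eigenspace of $H$, to
\begin{gather*}
h^{-1}u=g^{-1}(1-z)^\lambda u,\qquad\tilde h^{-1}u=\tilde g^{-1}(1-z)^{\lambda-iH}A^{-1}u,\\
u^*\tilde h=u^*A(1-z)^{-\lambda+iH}\tilde g,
\end{gather*}
and to the first two functions divided by $1-z$. This gives \eqref{eq:a}--\eqref{eq:ct}.
\end{proof}

\section{Baxter's inequality for different orders}\label{sec:5}

Recall that $d=\min_kd_k$. In this section, we show that $s=d$ is the critical exponent in \Fs{s}.

\subsection{Sufficiency}

\begin{theorem}\label{thm:pos}
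We assume $d>0$ and \Fs{d}. Then
\[
\sum_{j=1}^n\nor{\phi_{n,j}-\phi_j}\le Cn^{-d},\qquad\sum_{j>n}\nor{\phi_j}\ge cn^{-d},\qquad n\in\N.
\]
In particular, \eqref{eq:Baxter} holds.
\end{theorem}

\begin{proof}
We first estimate the AR coefficients. By Lemma \ref{lem:inv}, $h^{-1}=g^{-1}(1-z)^D\in\W^d$. By \eqref{eq:back}, $\tilde h^{-1}=\tilde h^*w(\bar z)^{-1}=\tilde g^*f$, where
\[
f(z)=(1-\bar z)^{-iH}A^*(1-\bar z)^{-D}(1-z)^DG(\bar z)^{-1}(1-\bar z)^D.
\]
The entries of $f$ are combinations of products of an entry of $G(\bar z)^{-1}$ and a function $\chi_{\mu,\nu}$ with $\re(\mu+\nu)\in\{d_1,\dots,d_q\}$. So $f\in\W^d$ by Lemma \ref{lem:inv} and \eqref{eq:chi}. Since $-\tilde a_j=\sum_{l\ge0}\hat{\tilde g}(l)^*\hat f(j+l)$, we obtain
\begin{equation}\label{eq:tails}
\sum_{j\ge m}(\nor{a_j}+\nor{\tilde a_j})\le Cm^{-d},\qquad m\in\N.
\end{equation}
Fix $r>1/d$, and let $p=r/(r-1)\in(1,2)$. Put $t_l=\sum_{j=1}^n(\nor{a_{j+l}}+\nor{\tilde a_{j+l}})$. By \eqref{eq:tails}, $t_l\le C(1+l)^{-d}$ and $\sum_{l\ge n}t_l\le Cn^{1-d}$. Hence
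\begin{equation}\label{eq:t}
\nor t_r\le C,\qquad\nor t_2\le Cn^{1/2-d}.
\end{equation}

Next, write \eqref{eq:B} as $y=\omega+Ty$, where $y=(B_n,B_n')$, $\omega=(0,\{\beta_{n+1+j}\})$ and $\nor T_{\ell_2\to\ell_2}\le\varkappa$. Split $g^{-1}=f_1+f_2$, where $f_1$ contains the frequencies up to $n/2$. Then $\nor{f_2}_\W\le Cn^{-d}$. Through \eqref{eq:psi}, this induces decompositions $\psi=\psi_1+\psi_2$, $T=T_1+T_2$ and $\omega=\omega_1+\omega_2$.

The factor $\tilde g(\bar z)$ has no positive frequencies. So \eqref{eq:psi0} gives $\nor{\hat\psi_1(j)}\le C/j$ for $j>n$. By H\"older's inequality, the $j$-th entry of $T_1x$ is at most $C(n+j)^{-1/p}\nor x_p$. Therefore
\begin{equation}\label{eq:T1}
\nor{\omega_1}_2\le Cn^{-1/2},\qquad\nor{T_1}_{\ell_p\to\ell_2}\le Cn^{1/r-1/2}.
\end{equation}
On the other hand, $\psi_0$ is bounded and its derivative is $O(\abs{1-z}^{-1})$. By the Marcinkiewicz multiplier theorem \cite[Chapter 8]{EG}, convolutions with $\hat\psi_0$ and with the Fourier coefficients of $\psi_0^*$ are bounded on $\ell_p(\Z)$. Hence
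\[
\nor{\omega_2}_p+\nor{T_2}_{\ell_p\to\ell_p}\le C\nor{f_2}_\W\nor{\tilde g}_\W\le Cn^{-d}.
\]

For large $n$, we can thus define $y_2=(I-T_2)^{-1}\omega_2\in\ell_p\subset\ell_2$, and $\nor{y_2}_p\le Cn^{-d}$. The difference $y_1=y-y_2$ satisfies $(I-T)y_1=\omega_1+T_1y_2$. By \eqref{eq:T1} and $1/r<d$, we get $\nor{y_1}_2\le Cn^{-1/2}$. Now \eqref{eq:rep1} and \eqref{eq:t} give
\[
\sum_{j=1}^n\nor{\phi_{n,j}-\phi_j}\le C\bigl(\nor{y_1}_2\nor t_2+\nor{y_2}_p\nor t_r\bigr)\le Cn^{-d}.
\]

Finally, $\Phi=c_0g^{-1}(1-z)^D$ satisfies $\Phi(1)=0$ and $\nor{\Phi(e^{i/m})}\ge cm^{-d}$ for $m\in\N$. By \eqref{eq:tails},
\[
cm^{-d}\le\sum_{j\ge1}\nor{\phi_j}\,\abs{e^{ij/m}-1}\le C\frac{n^{1-d}}m+2\sum_{j>n}\nor{\phi_j}.
\]
Taking for $m$ a large fixed multiple of $n$, we obtain the lower bound.
\end{proof}

\begin{remark}
Theorem \ref{thm:pos} also covers $X_k=g_1(L)(1-L)^{-D}g_2(L)\xi_k$, where $g_1$ and $g_2$ are rational as in \Fr\ and $d>0$. After a linear change of coordinates we may assume $g_1(1)=I$. Then \eqref{eq:w} holds with $g=(1-z)^Dg_1(1-z)^{-D}g_2$. This function lies in $\W^s$ for $s=1+d-\max_kd_k>d$.
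\end{remark}

\subsection{Necessity}

Let $\mathcal A^s$ be the Banach algebra of $q\times q$ functions $f\in\W_+$ with $\sum_j(1+j)^s\nor{\hat f(j)}<\infty$. Let $\mathcal U$ be the open set of its invertible elements. For $f\in\mathcal U$, the process with $g=f^{-1}$ satisfies \Fs{s}.

\begin{theorem}\label{thm:neg}
Suppose that $0\le s<d$ and that $d_1,\dots,d_q$ are not all equal. Then the set of $f\in\mathcal U$ for which \eqref{eq:Baxter} holds with some $K$ is of the first category in $\mathcal U$. In particular, \eqref{eq:Baxter} fails for some process with \Fs{s}.
\end{theorem}

\begin{proof}
We may assume $d=d_1<d_2$. The map $f\mapsto w$ is continuous into $L_1$, and the map $f\mapsto\Phi=f(0)^{-1}f(1-z)^D$ is continuous into $\W$. So the set $\mathcal U_K$ on which \eqref{eq:Baxter} holds with a given $K$ is closed in $\mathcal U$. By Baire's theorem, it suffices to show that its interior is empty.

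Suppose not. Then the interior contains a polynomial $f_0$, and the corresponding process satisfies \Fr. Below, $w$, $\Sigma$, $A$, $H$ and $\tilde h$ refer to this process. We may assume that
\begin{equation}\label{eq:generic}
(\Sigma_+\Sigma_-^{-1})_{21}\ne0.
\end{equation}
Indeed, this entry is a real-analytic function of the positive definite matrix $\Sigma$. For $\Sigma=I+\rho(e_1e_2^*+e_2e_1^*)$ with $0<\rho<1$, it equals $-2i\rho\sin(\pi(d_2-d_1))/(1-\rho^2)\ne0$. So \eqref{eq:generic} can be achieved by multiplying $f_0$ on the right by a constant matrix near $I$.

Fix $m\in\N$ and $s'\in(s,d)$, and put
\[
f_n(z)=f_0(z)+n^{-s'}z^n(z^m-1)(1-z)^{-d_2}e_1e_2^*.
\]
The Taylor coefficients of $(z^m-1)(1-z)^{-d_2}$ are $O(j^{d_2-2})$. Hence $f_n\to f_0$ in $\mathcal A^s$, and $f_n\in\mathcal U_K$ for large $n$. We mark the objects belonging to $f_n$ by a superscript $(n)$. Then
\[
f_0(0)\Phi^{(n)}(z)=f_0(z)(1-z)^D+n^{-s'}(z^{n+m}-z^n)e_1e_2^*,
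\]
and the coefficients of the first term beyond $n$ have total size $O(n^{-d})=o(n^{-s'})$. Consider the row vector
\[
x_n(z)=n^{s'}\bar z^{\,n}e_1^*f_0(0)\{\Phi^{(n)}(z)-\Phi_n^{(n)}(z)\}.
\]
Its part with positive frequencies tends to $z^me_2^*$ in $\W$. By \eqref{eq:Baxter}, for large $n$,
\[
\nor{x_n}_\W\le K':=2(K+1)\nor{f_0(0)}\nor{f_0(0)^{-1}}.
\]
The normal equations show that the Fourier coefficients of $x_nw^{(n)}$ vanish on $[1-n,0]$. Recall that $w^{(n)}\to w$ in $L_1$ and that $\hat w$ vanishes at infinity. So any coefficientwise limit point $x$ of $\{x_n\}$ satisfies
\[
x=z^me_2^*+\sum_{j\le0}\hat x(j)z^j,\qquad\nor x_\W\le K',\qquad\widehat{xw}(j)=0\quad(j\le0).
\]
Thus $x$ represents $e_2^*P^\perp_{[0,\infty)}X_{-m}=\sum_{l<m}e_2^*\tilde c_l\tilde\xi_{m-l}$. Since $\abs{x}\le K'$ on $\T$, we conclude that
\begin{equation}\label{eq:bound}
\Bigl\lvert\sum_{l<m}e_2^*\tilde c_lz^l\,\tilde h(z)^{-1}e_1\Bigr\rvert\le K',\qquad z\in\T\setminus\{1\},\quad m\in\N.
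\end{equation}

Take $z=e^{it/m}$ with $t>0$, and put $p_\eta=e_2^*AE_\eta A^{-1}e_1$. By \eqref{eq:back} and \eqref{eq:ct}, the sum in \eqref{eq:bound}, divided by $m^{d_2-d_1}$, converges as $m\to\infty$ to
\[
\sum_\eta p_\eta\frac{(-it)^{d_1-i\eta}}{\Gamma(d_2-i\eta)}\int_0^1y^{d_2-1-i\eta}e^{ity}\,dy.
\]
As $d_2>d_1$, this limit vanishes for all $t>0$. Dividing by $(-it)^{d_1}$, we see that $\sum_\eta p_\eta(-it)^{-i\eta}/\Gamma(1+d_2-i\eta)\to0$ as $t\downarrow0$. This is a trigonometric polynomial in $\log t$, so all $p_\eta$ vanish. But \eqref{eq:AH} gives $(\Sigma_+\Sigma_-^{-1})_{21}=\sum_\eta e^{2\pi\eta}p_\eta$, in contradiction with \eqref{eq:generic}.
\end{proof}

The proof is unchanged if all Taylor coefficients are required to be real. So the counterexamples can be taken to be real processes.

\section{Applications to FARIMA processes}\label{sec:6}

Throughout this section we assume \Fr, with arbitrary $d_1,\dots,d_q\in(-1/2,1/2)$.

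\subsection{Scaling limits}

Rescaling the lags by $n$ is familiar from the univariate theory \cite{IK,I,CK}. Here the rescaling has to include the rotation $n^{iH}$. We put
\[
F_n(x)=n\,c_0^{-1}(\phi_{n,\lceil nx\rceil}-\phi_{\lceil nx\rceil})\,n^D,\qquad0<x<1.
\]

\begin{proposition}\label{prop:scale}
We have $v_n=v_\infty+O(n^{-1})$ and $\tilde v_n=\tilde v_\infty+O(n^{-1})$. There is a matrix $V$ such that
\begin{equation}\label{eq:V}
\alpha_n=n^{-1}Vn^{-iH}+O(n^{-2}\log n).
\end{equation}
The functions $F_n$ converge in $L_1(0,1)$ to a function $F$, and the limits
\begin{equation}\label{eq:Q}
Q=\lim_{n\to\infty}c_0^{-1}\Phi_n(1)n^D,\qquad
\tilde Q=\lim_{n\to\infty}n^{-iH}\tilde c_0^{-1}\tilde\Phi_n(1)n^D
\end{equation}
exist. Moreover, $Q=g(1)^{-1}\Gamma(I-D)^{-1}-\int_0^1F(x)\,dx$.
\end{proposition}

\begin{proof}
For $x,y\ge0$, put
\[
b_n(x)=nB_{n,\lfloor nx\rfloor},\quad b_n'(x)=nB'_{n,\lfloor nx\rfloor}n^{iH},\quad
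\kappa_n(x,y)=n\beta_{n+1+\lfloor nx\rfloor+\lfloor ny\rfloor}n^{iH}.
\]
Then \eqref{eq:B} becomes
\begin{equation}\label{eq:int}
\begin{aligned}
b_n(x)&=\int_0^\infty b_n'(y)\kappa_n(x,y)^*\,dy,\\
b_n'(x)&=\kappa_n(x,0)+\int_0^\infty b_n(y)\kappa_n(x,y)\,dy.
\end{aligned}
\end{equation}
The integral operators here have norm $\nor{\Lambda_n}\le\varkappa$ on $L_2(0,\infty)$. Let $\kappa(x,y)=\beta_\infty(1+x+y)^{-1-iH}$ and $\epsilon_n=n^{-1}\log n$. By \eqref{eq:beta}, for $n\ge2$,
\[
\nor{\kappa_n(x,y)-\kappa(x,y)}\le C\epsilon_n(1+x+y)^{-3/2}.
\]
So the operators with kernels $\kappa_n$ and $\kappa$ differ by $O(\epsilon_n)$ in Hilbert--Schmidt norm, and the latter also has norm at most $\varkappa$. Hence \eqref{eq:int} with $\kappa$ in place of $\kappa_n$ has a unique solution $(b,b')$ in $L_2$, at distance $O(\epsilon_n)$ from $(b_n,b_n')$. Inserting this into \eqref{eq:int} and using the Cauchy--Schwarz inequality, we obtain, for all $x\ge0$,
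\begin{equation}\label{eq:bb}
\begin{aligned}
\nor{b_n(x)}+\nor{b_n'(x)}&\le C(1+x)^{-1/2},\\
\nor{b_n(x)-b(x)}+\nor{b_n'(x)-b'(x)}&\le C\epsilon_n(1+x)^{-1/2}.
\end{aligned}
\end{equation}
For the time-reversed process, the functions
\[
\tilde b_n(x)=n\,n^{-iH}\tilde B_{n,\lfloor nx\rfloor}n^{iH},\qquad
\tilde b_n'(x)=n\,n^{-iH}\tilde B'_{n,\lfloor nx\rfloor}
\]
satisfy \eqref{eq:int} with $\kappa_n^*$ in place of $\kappa_n$. So they obey the analogue of \eqref{eq:bb}. Taking $x=0$ and using \eqref{eq:rep2}, we get the bounds for $v_n$ and $\tilde v_n$, and then \eqref{eq:V} with $V=b'(0)$.

Let $Du=\lambda u$ and $j=\lceil nx\rceil$. By \eqref{eq:rep1},
\[
F_n(x)u=\int_0^\infty\bigl\{b_n(y)\,n^{1+\lambda}a_{j+\lfloor ny\rfloor}u
+b_n'(y)\,n^{1+\lambda-iH}\tilde a_{n+1-j+\lfloor ny\rfloor}u\bigr\}\,dy.
\]
By \eqref{eq:a}, \eqref{eq:at} and \eqref{eq:bb}, the integrand converges pointwise and is bounded by
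\[
C(1+y)^{-1/2}\{(x+y)^{-1-\lambda}+(1-x+y)^{-1-\lambda}\}.
\]
This bound is integrable on $(0,1)\times(0,\infty)$ because $\abs\lambda<1/2$. Thus $F_n$ converges in $L_1$. Since $c_0^{-1}\Phi_n(1)n^D=-S_nn^D-\int_0^1F_n$, the assertions on $Q$ follow from \eqref{eq:S}.

For $\tilde Q$, we apply the same argument to $n\,n^{-iH}\tilde c_0^{-1}(\tilde\phi_{n,j}-\tilde\phi_j)n^D$. The integrand now contains $\tilde b_n$ with $n^{1+\lambda-iH}\tilde a$, and $\tilde b_n'$ with $n^{1+\lambda}a$. We use \eqref{eq:St} in place of \eqref{eq:S}.
\end{proof}

The next lemma relates $Q$ and $\tilde Q$. For $u\in\C^q$, we put
\[
Z_n(u)=\sum_{m=0}^{n-1}(S_mu)^*\xi_{m-n}.
\]

\begin{lemma}\label{lem:Z}
We have $\E[X_{-j}\overline{Z_n(u)}]=-u$ for $1\le j\le n$, and
\begin{equation}\label{eq:Z}
\nor{P_{[-n,-1]}Z_n(u)}^2=\sum_{m<n}\abs{v_m^{-1/2}\Phi_m(1)u}^2=\sum_{m<n}\abs{\tilde v_m^{-1/2}\tilde\Phi_m(1)u}^2.
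\end{equation}
Moreover, $Q^*Q=\tilde Q^*\tilde Q$, and $Qu\ne0$ for every eigenvector $u$ of $D$.
\end{lemma}

\begin{proof}
The covariance equals $\sum_{m\le n-j}c_{n-j-m}S_mu$. This is a Taylor coefficient of $-h(z)h(z)^{-1}u/(1-z)$, and so equals $-u$. Orthogonalize $X_{-n},\dots,X_{-1}$ in this order. The $m$-th residual, $0\le m<n$, has covariance matrix $v_m$, and its covariance with $Z_n(u)$ is $-\Phi_m(1)u$. This gives the first equality in \eqref{eq:Z}, and the reverse order gives the second. It follows that $\Phi_m(1)^*v_m^{-1}\Phi_m(1)=\tilde\Phi_m(1)^*\tilde v_m^{-1}\tilde\Phi_m(1)$ for all $m$. Letting $m\to\infty$ in \eqref{eq:Q}, we get $Q^*Q=\tilde Q^*\tilde Q$.

Let $Du=\lambda u$ with $u\ne0$. Since $u^*wu\le C\abs{1-z}^{-2\lambda}$, the variable $u^*\sum_{j=1}^nX_{-j}$ has variance $O(n^{1+2\lambda})$. Its covariance with $Z_n(u)$ is $-n\abs u^2$. So the left-hand side of \eqref{eq:Z} is at least $cn^{1-2\lambda}$. If $Qu=0$, the middle expression would be $o(n^{1-2\lambda})$.
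\end{proof}

\subsection{Asymptotics of the PACF}

Recall $\eta_1,\dots,\eta_q$ from \eqref{eq:eta}.

\begin{theorem}\label{thm:pacf}
We assume \Fr. Then \eqref{eq:alpha} holds with a unitary matrix $U$ and a matrix $\Delta$ similar to $D$. The eigenvalues of $\Delta-\Delta^*$ are $i\eta_1,\dots,i\eta_q$, and
\begin{equation}\label{eq:trace}
\Tr\Delta\Delta^*=\sum_{k=1}^qd_k^2+\frac12\sum_{k=1}^q\eta_k^2.
\end{equation}
\end{theorem}

\begin{proof}
Denote the two sequences in \eqref{eq:Q} by $Q_n$ and $\tilde Q_n$. By \eqref{eq:DL1}, its time-reversed version and Proposition \ref{prop:scale},
\[
n(Q_n-Q_{n-1})\to QD-V\tilde Q,\qquad
n(\tilde Q_n-\tilde Q_{n-1})\to\tilde QD-iH\tilde Q-V^*Q.
\]
Since $Q_n$ and $\tilde Q_n$ converge while $\sum1/n$ diverges, both limits are zero:
\begin{equation}\label{eq:alg}
V\tilde Q=QD,\qquad V^*Q+iH\tilde Q=\tilde QD.
\end{equation}
By Lemma \ref{lem:Z}, $Q$ and $\tilde Q$ have the same kernel. The first equation in \eqref{eq:alg} shows that this kernel is invariant under $D$. As it contains no eigenvector of $D$, it is trivial. So we can define
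\[
\Delta=QDQ^{-1},\qquad U=Q\tilde Q^{-1},
\]
and $U$ is unitary because $Q^*Q=\tilde Q^*\tilde Q$. Now \eqref{eq:alg} reads
\begin{equation}\label{eq:DU}
V=\Delta U,\qquad iUHU^*=\Delta-\Delta^*.
\end{equation}
Substituting this into \eqref{eq:V} gives \eqref{eq:alpha} and the assertion on the eigenvalues. Finally, $-\sum\eta_k^2=\Tr(\Delta-\Delta^*)^2=2\sum d_k^2-2\Tr\Delta\Delta^*$.
\end{proof}

\begin{exmp}
Let $q=2$ and $\rho=\Sigma_{12}(\Sigma_{11}\Sigma_{22})^{-1/2}$. The matrix in \eqref{eq:eta} has determinant $1$ and trace $2\{1-\abs\rho^2\cos2\pi(d_1-d_2)\}/(1-\abs\rho^2)$. By Theorem \ref{thm:pacf} and the Schur decomposition, $\Delta$ is unitarily equivalent to
\[
\begin{pmatrix}d_1&\eta\\0&d_2\end{pmatrix},\qquad\text{where}\quad
\sinh\pi\eta=\frac{\abs{\rho\sin\pi(d_1-d_2)}}{\sqrt{1-\abs\rho^2}}.
\]
In this basis, $n^{\Delta^*-\Delta}$ is the plane rotation through the angle $\eta\log n$.
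\end{exmp}

\subsection{Asymptotics of the finite prediction error covariances}

Let $T_n(w)$ be the covariance matrix of $(X_1,\dots,X_n)$.

\begin{theorem}\label{thm:v}
We assume \Fr. Then \eqref{eq:v} holds, and
\begin{equation}\label{eq:vt}
\tilde v_n=\tilde v_\infty+\tilde v_\infty^{1/2}U^*\Bigl(\int_n^\infty x^{\Delta-\Delta^*}\Delta^*\Delta\,x^{\Delta^*-\Delta}\frac{dx}{x^2}\Bigr)U\tilde v_\infty^{1/2}+O(n^{-2}\log n).
\end{equation}
Moreover, for some $c>0$,
\[
\det T_n(w)\sim c\,(\det v_\infty)^n\,n^\Omega,\qquad\Omega=\sum_{k=1}^qd_k^2+\frac12\sum_{k=1}^q\eta_k^2.
\]
\end{theorem}

\begin{proof}
Insert \eqref{eq:alpha} and $v_m^{1/2}=v_\infty^{1/2}+O(m^{-1})$ into \eqref{eq:DL2}, and sum over $m>n$. Since $m^{\Delta^*-\Delta}$ is unitary, this gives \eqref{eq:v}. The time-reversed version of \eqref{eq:DL2} gives \eqref{eq:vt}. By \eqref{eq:v} and \eqref{eq:trace},
\[
\log\det v_m=\log\det v_\infty+\Omega/m+O(m^{-2}\log m).
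\]
The last assertion follows from $\det T_n(w)=\prod_{m=0}^{n-1}\det v_m$.
\end{proof}

Thus $n(v_n-v_\infty)$ always converges. The next corollary shows that this is not so for the other two sequences.

\begin{corollary}
We assume \Fr. Then the following are equivalent: \textup{(a)} $D\Sigma=\Sigma D$; \textup{(b)} $n\alpha_n$ converges; \textup{(c)} $n(\tilde v_n-\tilde v_\infty)$ converges.
\end{corollary}

\begin{proof}
Condition (a) means $H=0$, and so implies (b) by \eqref{eq:V}. The time-reversed version of \eqref{eq:DL2} shows that (b) implies (c). Assume (c). By \eqref{eq:vt} and \eqref{eq:DU},
\[
n\,\tilde v_\infty^{-1/2}(\tilde v_n-\tilde v_\infty)\tilde v_\infty^{-1/2}
=\sum_{\eta,\eta'}\frac{n^{i(\eta-\eta')}}{1-i(\eta-\eta')}E_\eta V^*VE_{\eta'}+o(1).
\]
So the blocks with $\eta\ne\eta'$ vanish, and $\Delta^*\Delta$ commutes with $\Delta-\Delta^*$. Take a joint eigenvector, with eigenvalues $\sigma$ and $i\eta$. Since
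\[
(\zeta-\Delta^*)(\zeta+\Delta)=\zeta^2+\zeta(\Delta-\Delta^*)-\Delta^*\Delta,
\]
both roots of $\zeta^2+i\eta\zeta-\sigma$ are among the real numbers $\pm d_k$. Their sum is $-i\eta$, so $\eta=0$. As there is a basis of joint eigenvectors, $H=0$.
\end{proof}

\subsection{Baxter's inequality}

We end with the complete description of \eqref{eq:Baxter} for FARIMA processes.

\begin{theorem}\label{thm:class}
We assume \Fr. For each $l$, the limit
\begin{equation}\label{eq:col}
\lim_{n\to\infty}n^{d_l}\sum_{j=1}^n\abs{(\phi_{n,j}-\phi_j)e_l}
\end{equation}
exists and is finite. It is zero if and only if $D\Sigma^{-1}e_l=0$, which can happen only if $d_l=0$. Moreover, the following assertions hold.
\begin{itemize}
\item[(i)] If $d>0$, then the ratio of the two sums in \eqref{eq:Baxter} has a finite positive limit.
\item[(ii)] If $d=0$, then \eqref{eq:Baxter} holds if and only if $\Sigma_{kl}=0$ whenever $d_k>0=d_l$. Otherwise the left-hand side has a positive limit, while the right-hand side tends to zero.
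\item[(iii)] If $d<0$, then the right-hand side of \eqref{eq:Baxter} is infinite, and the left-hand side is asymptotic to a positive multiple of $n^{\abs d}$.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:scale}, the limit \eqref{eq:col} is $\int_0^1\abs{c_0F(x)e_l}\,dx$. Suppose that it is zero, and put $\lambda=d_l$. Then $Qe_l=g(1)^{-1}e_l/\Gamma(1-\lambda)$. By \eqref{eq:S} and \eqref{eq:Z},
\[
\nor{P^\perp_{[-n,-1]}Z_n(e_l)}^2=\sum_{m<n}\bigl(\abs{S_me_l}^2-\abs{v_m^{-1/2}\Phi_m(1)e_l}^2\bigr)=o(n^{1-2\lambda}).
\]
Take $k$ with $\mu:=d_k\ne0$, and put $Z'=Z_{2n}(e_k)-Z_n(e_k)$. By Lemma \ref{lem:Z}, $Z'$ is orthogonal to $M_{[-n,-1]}$, and by \eqref{eq:S} its norm is $O(n^{1/2-\mu})$. Hence $\E[Z_n(e_l)\overline{Z'}]=o(n^{1-\lambda-\mu})$. On the other hand, this covariance is $\sum_{m<n}(S_me_l)^*(S_{n+m}-S_m)e_k$. Divided by $n^{1-\lambda-\mu}$, it tends to
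\[
\frac{(\Sigma^{-1})_{lk}}{\Gamma(1-\lambda)\Gamma(1-\mu)}\int_0^1x^{-\lambda}\{(1+x)^{-\mu}-x^{-\mu}\}\,dx.
\]
The integral is nonzero, so $(\Sigma^{-1})_{lk}=0$. Thus $D\Sigma^{-1}e_l=0$.

Conversely, suppose that $D\Sigma^{-1}e_l=0$. Then $d_l=0$ because $(\Sigma^{-1})_{ll}>0$, and therefore $\Sigma_+^{-1}e_l=\Sigma^{-1}e_l=\Sigma_-^{-1}e_l$. By \eqref{eq:AH}, this gives $HA^{-1}e_l=0$. So the leading terms in \eqref{eq:a} and \eqref{eq:at} vanish for $u=e_l$, and $\abs{a_me_l}+\abs{\tilde a_me_l}=O(m^{-3/2})$. By \eqref{eq:bb}, the entries of $B_n$ and $B_n'$ are uniformly $O(n^{-1})$. Now \eqref{eq:rep1} yields
\begin{equation}\label{eq:dec}
\sum_{j=1}^n\abs{(\phi_{n,j}-\phi_j)e_l}=O(n^{-1/2}).
\end{equation}
This proves the assertions on \eqref{eq:col}.

Let $P=\lim_nn^{dI-D}$ be the projection onto the coordinates with $d_l=d$. By Proposition \ref{prop:scale} and \eqref{eq:a},
\[
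n^d\sum_{j=1}^n\nor{\phi_{n,j}-\phi_j}\to\int_0^1\nor{c_0F(x)P}\,dx,\qquad
n^{1+d}\phi_n\to-\frac{c_0g(1)^{-1}P}{\Gamma(-d)}.
\]
If $d\ne0$, both limits are nonzero, and (i) and (iii) follow.

Now let $d=0$. Then $\{\phi_j\}$ is summable by \eqref{eq:a}. The condition in (ii) says that $\Sigma$, or equivalently $\Sigma^{-1}$, is block diagonal with respect to $P$. That is, $D\Sigma^{-1}e_l=0$ whenever $d_l=0$. If it fails, the first limit above is positive, and \eqref{eq:Baxter} fails. Suppose that it holds. The case $D=0$ is contained in Corollary \ref{cor:common}. Otherwise, let $d_+<1/2$ be the smallest positive order. By \eqref{eq:col} and \eqref{eq:dec}, the left-hand side of \eqref{eq:Baxter} is $O(n^{-d_+})$. By \eqref{eq:a}, $\sum_{j>n}\nor{\phi_j}\ge cn^{-d_+}$. Thus \eqref{eq:Baxter} holds.
\end{proof}

\end{document}
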